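# The height of the lattice of orthogonal arrays, by counting moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains, Sloane and Stufken showed that the lattice of parameter sets of $N$-run orthogonal arrays has height at most $\lfloor c(N-1)\rfloor$, where $c=\sum_{i\ge0}1/(2^{2^i}-1)$, with equality when $N=2^{2^m}$. We prove this for all $N$ by a direct count: a chain contains at most $(N-1)/(q-1)$ replacements of factors whose number of levels lies in $[q,q^2)$. The same count determines all cases of equality. We also give short proofs of sharper forms of their three other general theorems.

## 1. Introduction

### Definitions

An *$N$-run array* (a mixed orthogonal array of strength 2) is a matrix with $N$ rows such that column $j$ contains each of $s_j\ge2$ symbols equally often, and any two columns contain each possible pair of symbols equally often. Its *type*, or parameter set, is the multiset $\sigma=\{s_1,\dots,s_k\}$. The empty type, written $1^1$ in [RSS], is allowed. Every type satisfies

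- **(A)** each $s_j$ divides $N$, and $s_is_j$ divides $N$ whenever $i\ne j$;
- **(B)** $D(\sigma):=\sum_j(s_j-1)\le N-1$.

Condition (A) is immediate. Condition (B) is Rao's bound [R], and we recall its proof. The real functions on the rows that depend only on column $j$ and sum to zero form a space of dimension $s_j-1$. These spaces are mutually orthogonal, and they lie in the $(N-1)$-dimensional space of functions with sum zero.

Call a multiset of integers $\ge2$ *admissible* for $N$ if it satisfies (A) and (B). These are conditions (C1)–(C4) of [RSS].

Substituting the rows of an $s$-run array for the $s$ symbols of a column produces another $N$-run array. This is *expansive replacement* [HSS, Ch. 9]. Accordingly, a **move at $s$** replaces one entry $s$ of a type by the entries of the type $\tau\ne\{s\}$ of some $s$-run array. For example, a move may delete $s$ or replace it by a proper divisor.

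By (A), every entry of $\tau$ is a proper divisor of $s$, and so is at most $s/2$. Hence moves cannot cycle, and they partially order the types of $N$-run arrays, with $\{N\}$ at the top and $\emptyset$ at the bottom. This ordered set is the lattice $\Lambda_N$ of [RSS]. Its height $\operatorname{ht}(N)$ is the greatest length of a sequence of moves starting from $\{N\}$.

Throughout, put
$$q_i=2^{2^i},\qquad c=\sum_{i\ge0}\frac1{q_i-1}=1.4039\ldots$$

### Previous work

The main theorem of Rains, Sloane and Stufken [RSS, Theorem 1] states that $\operatorname{ht}(N)\le\lfloor c(N-1)\rfloor$ for all $N$, with equality when $N=q_m$.

Their proof [RSS, §3] is the only one I know. It uses five lemmas: additivity of the height, a recursion for the height, the solutions of two linear programs, and a double induction comparing the ratios $\operatorname{ht}(2^n)/(2^n-1)$. It is written out for powers of 2, and all other $N$ are left to "similar arguments".

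### What is new

The main contribution is a short proof of the following slightly stronger statement.

**Theorem 1.** *For every $N\ge1$,*
$$\operatorname{ht}(N)\ \le\ \sum_{i\ge0}\left\lfloor\frac{N-1}{q_i-1}\right\rfloor\ \le\ \lfloor c(N-1)\rfloor .$$
*Both inequalities are equalities when $N=q_m$, $m\ge0$.*

The new idea is that each summand separately bounds the number of moves of one kind. This replaces all five lemmas, and it makes no distinction between powers of 2 and other integers. Three ingredients are shared with [RSS]: Rao's bound, the remark that at most one entry can exceed the square root of the number of runs, and the use of affine planes for equality.

**Section 2 is the whole proof of Theorem 1.** The later sections are supplements. Section 3 shows that $N=8$ is the only further case of equality with $N\ge2$. Section 4 reproves and sharpens Theorems 2–4 of [RSS]. We do not revisit their classification of 64-run arrays.

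## 2. Proof of Theorem 1

For an integer $q\ge2$, keep only the terms of Rao's sum that come from entries at least $q$:
$$D_q(\sigma)=\sum_{s\in\sigma,\ s\ge q}(s-1).$$

**Lemma 1.** *No move increases $D_q$. A move at $s$ with $q\le s<q^2$ decreases $D_q$ by at least $q-1$.*

*Proof.* A move at $s<q$ leaves $D_q$ unchanged. A move at $s\ge q$ does not increase it, by (B) for $s$-run arrays.

Now let $q\le s<q^2$. By (A), at most one new entry is $\ge q$. If there is none, $D_q$ drops by $s-1\ge q-1$. If there is one, say $t$, then $s\ge2t$, and $D_q$ drops by $s-t\ge t\ge q$. ∎

**The upper bound.** Take any sequence of moves from $\{N\}$. The quantity $D_q$ starts at no more than $N-1$ and stays nonnegative. By Lemma 1, at most $\lfloor(N-1)/(q-1)\rfloor$ of the moves are at entries in $[q,q^2)$. The intervals $[q_i,q_i^2)$, namely
$$[2,4),\quad[4,16),\quad[16,256),\quad\dots,$$
cover all integers $\ge2$. Summing over them gives the first inequality. The second holds because the sum is an integer not exceeding $c(N-1)$.

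**Equality for $N=q_m$.** For a prime power $q$, take rows $(x,y)\in\mathbb F_q^2$ and columns $x$ and $y+\lambda x$ for $\lambda\in\mathbb F_q$. Any two columns determine $(x,y)$, so this is an array. Thus one move replaces $q^2$ by $q+1$ copies of $q$, and this move preserves $D$.

Starting from $\{q_m\}$, split entries in this way until all are $q_{m-1}$, then until all are $q_{m-2}$, and so on. Finally delete the 2's one at a time. When all entries first equal $q_i$ there are $(N-1)/(q_i-1)$ of them, and each receives one move. The total number of moves is therefore the integer
$$H=\sum_{i=0}^m\frac{N-1}{q_i-1}.$$
Since $(N-1)/(N^k-1)<N^{1-k}$ for $k\ge2$,
$$0<c(N-1)-H=\sum_{j\ge1}\frac{N-1}{N^{2^j}-1}<\sum_{k\ge2}N^{1-k}\le1 .$$
Hence $\operatorname{ht}(N)\ge H=\lfloor c(N-1)\rfloor$. ∎

For example, $\operatorname{ht}(256)=255+85+17+1=358$.

The upper bound used only (A) and (B). So Theorem 1 also holds for the idealized lattice $\Lambda'_N$ of [RSS], in which all admissible multisets are allowed.

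## 3. All cases of equality

The following classical extension of the affine plane is used here and in Section 4. See [HSS, Example 9.19] and [RSS, §5].

**Lemma 2.** *Let $A\ge Q>1$ be powers of the same prime $p$. There is an $AQ$-run array whose type consists of one entry $A$ together with $A$ entries $Q$.*

*Proof.* Fix an $\mathbb F_p$-linear surjection $\pi:\mathbb F_A\to\mathbb F_Q$. Take rows $(x,y)\in\mathbb F_A\times\mathbb F_Q$ and columns $x$ and $y+\pi(\lambda x)$ for $\lambda\in\mathbb F_A$.

Every pair of columns is a surjective linear function of $(x,y)$, and so takes all its values equally often. Surjectivity is clear if one of the columns is $x$. For columns $\lambda\ne\mu$, first choose $x$ to prescribe their difference $\pi((\lambda-\mu)x)$, and then choose $y$. ∎

**Theorem 2.** *For $N\ge2$, we have $\operatorname{ht}(N)=\lfloor c(N-1)\rfloor$ if and only if $N=8$ or $N=q_m$ for some $m$.*

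*Proof.* For $N=8$, move to $\{4,2,2,2,2\}$ by Lemma 2, split the 4, and delete the seven 2's. This takes $9=\lfloor7c\rfloor$ moves. For $N=3$ the height is $1<\lfloor2c\rfloor$.

It remains to consider $q<N<q^2$, where $q=q_m$ and $m\ge1$. Put $r=q_{m-1}$, and suppose equality holds. A longest sequence then has exactly $\lfloor(N-1)/(q_i-1)\rfloor$ moves in each interval $[q_i,q_i^2)$.

*The interval $[r,q)$.* It has $L=\lfloor(N-1)/(r-1)\rfloor\ge r+1$ moves. Suppose $e$ of them are at entries other than $r$. By the proof of Lemma 1, each of these decreases $D_r$ by at least $r$. So $L(r-1)+e\le N-1$, which gives $e\le r-2$. At least three moves are therefore at $r$.

Performing only the moves at entries greater than $r$ yields a type containing $r$ at least three times. By (A), $q=r^2$ divides $N$. Write $N=kq$, where $k\ge2$.

*The interval $[q,q^2)$.* It has at least $k$ moves. A type has at most one entry $\ge q$, and each of these moves removes that entry or at least halves it. Hence $kq/2^{k-1}\ge q$. This forces $k=2$, and it forces the first move to replace $2q$ by a type containing $q$. By (A), any other entries of that type are 2's.

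If $r>2$, then $D_r=q-1$ after this first move, so $L\le r+1$ by Lemma 1. But $N=2r^2$ gives $L\ge2(r+1)$. Thus $r=2$ and $N=8$. ∎

## 4. Existence and number of types

Let $T(N)$ be the number of types of $N$-run arrays, and let $T'(N)\ge T(N)$ be the number of admissible multisets. Theorems 2–4 of [RSS] give, respectively, the following. I know of no later improvements.

- The bounds $(\frac14+o(1))n^2\le\log_2T(2^n)\le(\frac38+o(1))n^2$.
- The bound $\ln\ln T(N)=O(\ln N/\ln\ln N)$, whose proof is sketched there.
- For prime powers $N$, every admissible $\sigma$ with $D(\sigma)\le N^{3/4}$ is a type.

The next two theorems contain all three statements. In particular, they close the gap between $\frac14$ and $\frac38$, and they raise the existence threshold from $N^{3/4}$ to order at least $N/\log N$.

**Theorem 3.** *Let $N=p^n$ with $p$ prime and $n\ge1$.*

*(a) Every admissible $\sigma$ with $D(\sigma)\le\max\{N^{3/4}+1,\ N/(4n)\}$ is a type.*

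*(b) As $n\to\infty$, both $\log_pT(N)$ and $\log_pT'(N)$ equal $\frac38n^2+O(n\log n)$, uniformly in $p$.*

**Theorem 4.** *As $N\to\infty$,*
$$\ln\ln T(N)\le\ln\ln T'(N)\le\Big(\frac{\ln2}{2}+o(1)\Big)\frac{\ln N}{\ln\ln N}.$$
*For $T'$, the constant $\frac{\ln 2}2$ is best possible.*

The sketch in [RSS, §4] arrives at the smaller constant $1/(2e)$, which therefore cannot hold for $T'$. Their theorem asserts only that some constant exists, and is unaffected.

### A construction from irreducible polynomials

Coprime polynomials of equal degree were used to build partial spreads by Gadouleau, Mariot and Picek [GMP]. Here the degrees are allowed to vary. The passage from subspaces to arrays is the one in [RSS, §5].

**Lemma 3.** *Let $N=p^n$. Suppose $\sigma$ satisfies (A) and consists of $k_i$ copies of $p^i$ for $1\le i<n$, where $k_i\le p^{n-i}/(2n)$. Then $\sigma$ is a type.*

*Proof.* Let $I(d)$ count the monic irreducible polynomials of degree $d$ over $\mathbb F_p$. Gauss's identity $\sum_{e\mid d}eI(e)=p^d$ gives
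$$dI(d)\ge p^d-\sum_{1\le e\le d/2}p^e\ge p^d-p^{d-1}\ge p^d/2 .$$
So $k_i\le I(n-i)$, and each entry $p^i$ can be given its own monic irreducible polynomial $f$ of degree $n-i$.

Let $V$ be the space of polynomials of degree less than $n$. The multiples of $f$ in $V$ form a subspace $U_f$ of dimension $i$. If two entries $p^i,p^j$ have polynomials $f,g$, then (A) gives $\deg fg=2n-i-j\ge n$. Hence $U_f\cap U_g=0$.

Index the rows by the $N$ linear functionals $\varphi$ on $V$, and put the symbol $\varphi|_{U_f}$ in column $f$. The restriction maps $V^*\to U_f^*$ and $V^*\to U_f^*\times U_g^*$ are linear and onto. So this is an array of type $\sigma$. ∎

### Proof of Theorem 3(b)

Put $E=\sum_{1\le i\le n/2}(n-i)=\frac38n^2+O(n)$. It suffices to show that
$$(2n)^{-n/2}\,p^E\le T(N)\le T'(N)\le(n+1)\,2^{n/2}\,p^E .$$

For the lower bound, use only entries $p^i$ with $i\le n/2$, so that (A) is automatic. By Lemma 3, each multiplicity $k_i$ can be chosen independently in more than $p^{n-i}/(2n)$ ways.

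For the upper bound, (B) gives $0\le k_i<2p^{n-i}$ for each $i\le n/2$. By (A), at most one entry exceeds $\sqrt N$, which contributes at most $n+1$ choices. ∎

### Proof of Theorem 3(a)

We may assume that $\sigma$ has at least two entries. If $D(\sigma)\le N/(4n)$, the multiplicity of $p^i$ is at most $2D(\sigma)/p^i\le p^{n-i}/(2n)$, and Lemma 3 applies.

Suppose instead that $D(\sigma)\le N^{3/4}+1$. Remove a largest entry $s_0$, leaving a multiset $\rho$ with $D(\rho)\le N^{3/4}$. Put
$$A=\max\{s_0,p^{\lceil n/2\rceil}\},\qquad Q=N/A.$$
Each $s\in\rho$ satisfies $s^2\le ss_0\le N$, so $s\le Q$. Start from the type in Lemma 2, and reduce its entry $A$ to $s_0$. It remains to obtain $\rho$ from the $A$ copies of $Q$.

If $Q=2$, then $N\ge4$ is a power of 2, and $\rho$ consists of at most $\lfloor N^{3/4}\rfloor\le N/2=A$ twos, as required.

Now let $Q=p^e>2$. Call $s\in\rho$ *large* if $s>\sqrt Q$, and *small* otherwise.

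- Give each large entry $s$ its own copy of $Q$. Such an entry satisfies $s-1\ge s/\sqrt p\ge\sqrt Q$. The first inequality holds because $p\ge3$ or $s\ge4$, and the second because $s^2\ge pQ$.
- One copy of $Q$ supplies any $\lceil\sqrt Q\rceil$ small entries, by Lemma 2 applied to $p^{\lceil e/2\rceil}$ and $p^{\lfloor e/2\rfloor}$. If $e=1$ there are no small entries.

With $u$ large and $v$ small entries, the number of copies needed is at most
$$u+\big\lceil v/\sqrt Q\,\big\rceil\le\big\lceil D(\rho)/\sqrt Q\,\big\rceil\le A,$$
since $A\sqrt Q=\sqrt{AN}\ge N^{3/4}$. ∎

### Proof of Theorem 4

Let $M^2$ be the largest square dividing $N$, and let $d(M)$ be the number of divisors of $M$. In an admissible multiset, each divisor of $M$ has at most $N$ possible multiplicities.

Any other entry $s$ has $2v_p(s)>v_p(N)$ for some prime $p\mid N$, where $v_p$ denotes the exponent of $p$. By (A), each $p$ has at most one such entry. Recording that entry, or 1 if there is none, gives at most $N$ choices per prime. Therefore
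$$T'(N)\le N^{\,d(M)+\log_2N},\qquad\text{so}\qquad \ln\ln T'(N)\le\ln d(M)+O(\ln\ln N).$$

We bound $d(M)=\prod_p(v_p(M)+1)$ by the usual argument for Wigert's theorem [HW, Theorem 317]. Let $y>1$. Bound the factors with $p\le y$ by $1+\log_2N$, and the others by $2^{v_p(M)}$. Since $M\le\sqrt N$,
$$\ln d(M)\le y\ln(1+\log_2N)+\frac{\ln2}{2}\cdot\frac{\ln N}{\ln y}.$$
Taking $y=\ln N/(\ln\ln N)^3$ proves the upper bound.

For sharpness, let $M$ be the product of the first $u$ primes, and let $N=M^2$. Every set of divisors of $M$ greater than 1 satisfies (A). It also satisfies (B), since $D\le M(M-1)/2$. Hence $T'(N)\ge2^{2^u-1}$. Chebyshev's estimates give $\ln M\sim u\ln u$, so $u\sim\ln N/(2\ln\ln N)$. This gives the matching lower bound. ∎
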